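\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Arch}{\mathbb{A}}
\newcommand{\Hit}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Null}{\mathrm{Null}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\PiTwo}{\boldsymbol{\Pi}^1_2}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Homotopy of Loops in Three-Space\\ Need Not Be Borel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homotopy of loops in a fixed compact metric space is an analytic equivalence relation. It is Borel for all planar compacta, while the known non-Borel examples need at least four ambient dimensions. We settle the remaining case, dimension three, by constructing a Peano continuum in $\RR^3$ whose null-homotopic loops form a complete analytic set. For a closely related compactum we determine the homotopy relation exactly: it is universal among the relations induced by ideals with an $\omega^\omega$-base. This gives a non-Borel positive instance of Wu's realization question in $\RR^3$. We also prove a relative form of Becker's theorem on simple connectedness in dimension three: in a fixed Peano continuum $X\subseteq\RR^3$, the compact subsets whose loops all contract in $X$ form a $\PiTwo$-complete set.
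\end{abstract}

\begin{IEEEkeywords}
Analytic sets, Borel reducibility, fundamental group, hyperspaces, infinite words
\end{IEEEkeywords}

\section{Introduction}

A loop is null-homotopic if there exists a disc that fills it. This definition quantifies over continuous maps, and one may ask when the quantifier can be replaced by a Borel condition on the loop. The difficulty is that a filling may involve choices. If two circles $a$ and $b$ with a common point both bound discs, then the loop
\[
 b\,a\,b^{-1}a^{-1}
\]
can be contracted using only the first disc, or using only the second. In a wild space, one loop can pose infinitely many such choices, and they must be made so that the resulting filling is continuous.

In the plane the quantifier can always be removed, because a loop contracts in a compact set as soon as it contracts in every neighborhood of the set~\cite{FZ}. In higher dimensions it cannot. Building on work of Becker~\cite{Becker98}, Wu~\cite{Wu} showed that for every analytic equivalence relation $E$, the ``free group'' $F(E)$ over $E$ is Borel bireducible with the homotopy relation of a compact subset of $\RR^5$. He asked whether this set can be placed in $\RR^3$ or $\RR^4$, and whether it can be locally connected. For the harmonic archipelago, a standard wild subset of $\RR^3$, he proved that homotopy is Borel. To our knowledge, it was open whether any compact subset of $\RR^3$ has a non-Borel homotopy relation. We show that one does.

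\subsection{Classification of a Homotopy Relation}

Our space $\Arch$ is an archipelago with infinitely many hills of each height $2^{-i}$. A disc can pass over only finitely many hills of each height. We encode an arbitrary family $A$ of finite sets of hills by a single loop, so that contracting the loop amounts to passing over at least one hill from every member of $A$. Null-homotopy thus becomes an infinite hitting set problem.

The solvable instances of this problem form an ideal $\Hit$. We prove that homotopy in $\Arch$ is Borel bireducible with equality modulo $\Hit$, and that this relation is universal for ideals with an $\omega^\omega$-base. It follows that Wu's space can be placed in $\RR^3$ for a non-Borel relation $E$.

\subsection{Complexity of Contractibility}

The ideal $\Hit$ is complete analytic, and therefore so is the set of null-homotopic loops of $\Arch$. We extend this to null-homologous loops, and to null-homotopic loops in a locally connected enlargement of $\Arch$.

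We then turn from single loops to all loops in a compact set. Becker proved that simple connectedness of compact subsets of $\RR^n$ is complete coanalytic for $n=2$ and $\PiTwo$-complete for $n\geq4$, and left the case $n=3$ open~\cite{Becker92,Kechris}. We settle the relative problem, which asks whether every loop in a compact set $K\subseteq X$ contracts in $X$. It is $\PiTwo$-complete in $\RR^3$, even for a fixed Peano continuum $X$. Table~\ref{tab} shows that dimension three is optimal for both problems. We do not solve Becker's original problem, in which $K=X$, and we do not determine all relations $E$ for which Wu's space can be placed in $\RR^3$.

\begin{table}[t]
\caption{Worst-case complexity for a fixed compact set $X\subseteq\RR^n$.}
\label{tab}
\centering
\begin{tabular}{lll}
\toprule
\textbf{Property} & $n=2$ (Prop.~\ref{prop:plane}) & $n=3$\\
\midrule
A loop contracts & $G_\delta$ & $\boldsymbol{\Sigma}^1_1$-complete (Thm.~\ref{thm:loops})\\
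All loops in $K$ contract & $\boldsymbol{\Pi}^1_1$ & $\PiTwo$-complete (Thm.~\ref{thm:sets})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:arch} defines $\Arch$ and gives a criterion for null-homotopy. Section~\ref{sec:class} classifies the homotopy relation, and Section~\ref{sec:complexity} proves the completeness results. Related work and a summary follow in Sections~\ref{sec:related} and~\ref{sec:summary}. Two technical lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sets and Equivalence Relations}

We follow Kechris~\cite{Kechris}. A set is \emph{complete} for a pointclass if it belongs to the class and every set of the class in a zero-dimensional Polish space is a continuous preimage of it. The trees on $\NN$ that have an infinite branch form a complete analytic ($\boldsymbol{\Sigma}^1_1$-complete) set~\cite[27.1]{Kechris}. We write $\KK(X)$ for the space of nonempty compact subsets of $X$ with the Hausdorff metric. For countable $J$, the power set $\PP(J)$ carries the topology of $2^J$. Sequences of natural numbers of the same length are compared pointwise.

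For equivalence relations $E,E'$ on standard Borel spaces, $E\leq_B E'$ means that some Borel map $g$ satisfies $xEy\Leftrightarrow g(x)E'g(y)$. We write $E\equiv_B E'$ if reductions exist in both directions. All our ideals are on countable sets and contain the finite sets. An ideal $I$ on $J$ induces the relation $E_I$ on $\PP(J)$ that relates $D$ and $D'$ when $D\sd D'\in I$.

\begin{definition}
An \textbf{$\omega^\omega$-base} of an ideal $I$ is a family $(B_f)_{f\in\NN^\NN}$ of members of $I$ such that $f\leq g$ implies $B_f\subseteq B_g$, and every member of $I$ is contained in some $B_f$.
\end{definition}

If $E$ is an equivalence relation on a Cantor space $C$, then $F(E)$ relates two reduced group words over $C$ when they have the same image in the free group on $C/E$~\cite{Wu}.

\subsection{Loops}

A \emph{Peano continuum} is a compact, connected and locally connected metric space. For a compact metric space $X$ with a base point, the based loops form a Polish space under the uniform metric. We write $\simeq_X$ for based homotopy and $\Null(X)$ for the set of null-homotopic based loops. Both are analytic. We also put
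\[
 \Triv(X)=\{K\in\KK(X)\mid \text{all loops in $K$ contract in $X$}\},
\]
where the loops may start anywhere. This set is $\PiTwo$ by its definition. We use two published results on fundamental groups.

\begin{fact}[Morgan and Morrison~\cite{MM}; see also~\cite{CC}]\label{fact:earring}
Let $H$ be a Hawaiian earring, that is, a union of a sequence of simple closed curves that pairwise meet exactly in the base point and whose diameters tend to $0$. A based loop is null-homotopic in $H$ if it becomes null-homotopic under each retraction that collapses all but finitely many of the curves to the base point.
\end{fact}

\begin{fact}[Fischer and Zastrow~\cite{FZ}]\label{fact:plane}
A loop in a compact set $X\subseteq\RR^2$ is null-homotopic in $X$ if it is null-homotopic in every open neighborhood of $X$.
\end{fact}

\section{The Graded Archipelago}\label{sec:arch}

Fix a bijection $\langle\cdot,\cdot\rangle:\NN^2\to\NN$. The number $n=\langle i,j\rangle$ has \emph{grade} $i$ and \emph{height} $h_n=2^{-i}$. A set $S\subseteq\NN$ is \emph{thin} if it has finitely many elements of each grade. Equivalently, for some $f\in\NN^\NN$ it is contained in
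\[
 S_f=\{\langle i,j\rangle\mid j<f(i)\}.
\]
Finite unions of thin sets are thin. Let $\FF$ be the set of nonempty finite subsets of $\NN$.

We identify $\RR^2$ with $\RR^2\times\{0\}$, write $p:\RR^3\to\RR^2$ for the vertical projection, and use the origin $o$ as base point. For each $n$, choose a compact convex disc $D_n\subseteq\RR^2$ of diameter at most $2^{-n}$ such that $o\in\partial D_n$, the boundary $\partial D_n$ contains no segment, and all points of $D_n\setminus\{o\}$ have polar angle in $(2^{-n-1},2^{-n})$. A narrow lens with a corner at $o$ will do. Pick an interior point $c_n$ of $D_n$. The set $H=\bigcup_n\partial D_n$ is a Hawaiian earring.

\begin{definition}
The \textbf{hill} $C_n$ is the union of the segments joining the points of $\partial D_n$ to the \textbf{summit} $v_n=(c_n,h_n)$. With the \textbf{axis} $V=\{o\}\times[0,1]$, the \textbf{graded archipelago} is
\[
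 \Arch=V\cup\bigcup_{n\in\NN}C_n .
\]
\end{definition}

The axis and the hills pairwise meet only in $o$. Since $C_n$ lies within distance $2^{-n}$ of $V$, the set $\Arch$ is compact. It is path-connected, and $v_n$ is its only point above $c_n$. For a map $u$ into $\Arch$, let $S(u)$ be the set of all $n$ such that $v_n$ is in the image of $u$.

\begin{lemma}\label{lem:thin}
Let $u$ be a continuous map from the unit interval or square to $\Arch$. Let $m_n$ be the greatest height that $u$ attains in $C_n$, or $0$ if $u$ misses $C_n$. Then $m_n\to0$. In particular, $S(u)$ is thin.
\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon>0$ and points $z_k$, converging to some $z$, whose images lie in distinct hills at height at least $\varepsilon$. Some connected neighborhood of $z$ is then mapped into $\Arch\setminus H$. Each set $C_n\setminus H$ is closed in $\Arch\setminus H$. It is also open, being the part of $\Arch$ above the interior of $D_n$. So the image of the neighborhood meets at most one hill, a contradiction.
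\end{proof}

Let $a_n$ be a loop that runs once around $\partial D_n$ and visits $o$ only at its ends. For $F\in\FF$, the group
\[
 G_F=\pi_1\bigl(\RR^2\setminus\{c_n\mid n\in F\},\,o\bigr)
\]
is free on the loops $a_n$ with $n\in F$, and the other $a_n$ are trivial in it. If $\gamma$ is a based loop in $\Arch$ and $F\cap S(\gamma)=\emptyset$, we write $[\gamma]_F\in G_F$ for the class of $p\circ\gamma$. For a loop in $H$, this is the class obtained by collapsing the curves $\partial D_n$ with $n\notin F$, as one sees by shrinking the discs $D_n$ linearly to $o$.

The following criterion is analogous to Fabel's description of the fundamental group of the harmonic archipelago~\cite{Fabel}.

\begin{lemma}\label{lem:criterion}
A based loop $\gamma$ is null-homotopic in $\Arch$ if and only if there is a thin set $S\supseteq S(\gamma)$ such that $[\gamma]_F=1$ for all $F\in\FF$ disjoint from $S$.
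\end{lemma}

\begin{proof}
If $u$ is a null-homotopy, take $S=S(u)$ and project $u$ to the plane.

Conversely, let $S$ be given. We deform the pieces of $\Arch$ separately, always keeping $o$ fixed. Contract $V$ within itself to $o$. For $n\in S$, contract $C_n$ within itself to $o$. For $n\notin S$, slide $C_n\setminus\{v_n\}$ down its segments onto $\partial D_n$. Applying these deformations to $\gamma$ defines a map $\Gamma$ on the square.

To see that $\Gamma$ is continuous, let $\Gamma^N$ move only the points of $V,C_0,\dots,C_N$. By Lemma~\ref{lem:thin}, the part of the image of $\gamma$ that lies in the remaining hills is closed. So $\Gamma^N$ is continuous by pasting finitely many closed sets. A point of $\gamma$ in $C_n$ moves by at most $h_n+2^{-n}$ if $n\in S$, and by at most $m_n+2^{-n}$ otherwise, with $m_n$ as in Lemma~\ref{lem:thin}. These bounds tend to $0$ because $S$ is thin and $m_n\to0$. Hence $\Gamma^N\to\Gamma$ uniformly.

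The homotopy $\Gamma$ ends in a loop $\gamma'$ in the earring $\bigcup_{n\notin S}\partial D_n$, and it avoids $v_n$ for $n\notin S$. Thus $[\gamma']_F=[\gamma]_F=1$ for all $F$ disjoint from $S$. By Fact~\ref{fact:earring}, $\gamma'$ is null-homotopic.
\end{proof}

\section{Classification of Homotopy}\label{sec:class}

By Lemma~\ref{lem:criterion}, to contract a loop we must choose a thin set of generators to delete. The next definition isolates this choice.

\begin{definition}
A set $S\subseteq\NN$ \textbf{hits} a family $A\subseteq\FF$ if it meets every member of $A$. The \textbf{hitting ideal} $\Hit$ consists of the families $A\subseteq\FF$ that are hit by a thin set.
\end{definition}

The families $\{F\in\FF\mid F\cap S_f\neq\emptyset\}$ form an $\omega^\omega$-base of $\Hit$.

\begin{theorem}[Classification]\label{thm:class}
We have ${\simeq_\Arch}\equiv_B E_\Hit$. Moreover, an equivalence relation is Borel reducible to $\simeq_\Arch$ if and only if it is Borel reducible to $E_I$ for some ideal $I$ with an $\omega^\omega$-base.
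\end{theorem}

We first turn families into loops. We then show that $\Hit$ is universal, which also provides the reduction in the other direction.

\subsection{Encoding Families by Loops}

Let $\FF_m$ consist of the members of $\FF$ whose elements are all at least $m$. A family $A\subseteq\FF_m$ is determined by the two families
\[
 A^+=\{F\in\FF_{m+1}\mid F\cup\{m\}\in A\},\quad A^-=A\cap\FF_{m+1},
\]
together with the bit $e$ that equals $1$ exactly when $\{m\}\in A$. We define loops $\gamma^m_A$ in $H$ by
\begin{equation}\label{eq:rec}
 \gamma^m_A=\gamma^{m+1}_{A^+}\cdot a_m\cdot\bigl(\gamma^{m+1}_{A^+}\bigr)^{-1}\cdot a_m^{\,e-1}\cdot\gamma^{m+1}_{A^-}.
\end{equation}
Here $a_m^0$ denotes the loop that runs halfway around $\partial D_m$ and back. The five factors occupy the intervals into which the points $\frac1{11},\frac5{11},\frac6{11},\frac{10}{11}$ divide $[0,1]$.

To make this precise, consider the Cantor set
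\[
 Z=\Bigl\{\sum_{k\geq1}d_k11^{-k}\Bigm| d_k\in\{0,5,10\}\Bigr\},
\]
which is symmetric under $t\mapsto1-t$. Unfolding~\eqref{eq:rec} defines $\gamma^m_A$ on every gap of $Z$, and on $Z$ we give it the value $o$. For each $n\geq m$, only finitely many gaps are mapped into $\partial D_n$, so $\gamma^m_A$ is continuous.

We write $\gamma_A=\gamma^0_A$. Note that $\gamma_A^{-1}(\{o\})=Z$. The gaps mapped into $\partial D_n$ are the same for all $A$, and the values on them depend only on $A\cap\PP(\{0,\dots,n\})$. Hence $A\mapsto\gamma_A$ is continuous.

\begin{lemma}\label{lem:words}
For all $F\in\FF$ we have $[\gamma_\emptyset]_F=1$. For all $A,B\subseteq\FF$,
\[
 [\gamma_A]_F=[\gamma_B]_F\iff A\cap\PP(F)=B\cap\PP(F).
\]
\end{lemma}

\begin{proof}
Put $w^m_A=[\gamma^m_A]_F$. We prove both statements for the elements $w^m_A$ with $A\subseteq\FF_m$, by downward induction on $m$. If $m>\max F$, then all $w^m_A$ are trivial and all $A\cap\PP(F)$ are empty. The induction step for $w^m_\emptyset=1$ is immediate from~\eqref{eq:rec}.

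If $m\notin F$, then $a_m$ is trivial in $G_F$. So $w^m_A=w^{m+1}_{A^-}$, and also $A\cap\PP(F)=A^-\cap\PP(F)$.

If $m\in F$, then
\[
 w^m_A=U\,a_m\,U^{-1}\,a_m^{\,e-1}\,W,
\]
where $U=w^{m+1}_{A^+}$ and $W=w^{m+1}_{A^-}$ do not involve $a_m$. From $w^m_A$ we recover $e$ as the exponent sum of $a_m$, and $W$ by deleting $a_m$. This yields $Ua_mU^{-1}$, from whose reduced form we read off $U$. By induction, $w^m_A$ therefore determines and is determined by $e$, $A^+\cap\PP(F)$ and $A^-\cap\PP(F)$. The same is true of $A\cap\PP(F)$.
\end{proof}

\begin{proposition}\label{prop:encode}
For $A,B\subseteq\FF$, we have $\gamma_A\simeq_\Arch\gamma_B$ if and only if $A\sd B\in\Hit$. The loop $\gamma_A$ is null-homotopic if and only if $A\in\Hit$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:criterion} to $\gamma_A\cdot\gamma_B^{-1}$. By Lemma~\ref{lem:words}, its condition on $S$ says that no member of $A\sd B$ is contained in a finite set disjoint from $S$. This means that $S$ hits $A\sd B$. The same two lemmas show that $\gamma_\emptyset$ is null-homotopic.
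\end{proof}

\subsection{Universality of the Hitting Ideal}

\begin{proposition}\label{prop:universal}
If the ideal $I$ has an $\omega^\omega$-base, then $E_I$ reduces continuously to $E_\Hit$.
\end{proposition}

\begin{proof}
We may assume that $I$ is an ideal on $\NN$. Let $(B_f)$ be the base. For a finite sequence $s$, let $B_s$ be the union of all $B_f$ such that $f$ extends $s$. For $j\in\NN$ put
\[
 F(j,s)=\{\langle0,j\rangle\}\cup\{\langle i+1,s_i\rangle\mid i<|s|\},
\]
and for $D\subseteq\NN$ put $A_D=\{F(j,s)\mid j\in D\setminus B_s\}$. The sets $F(j,s)$ are pairwise distinct, so $D\mapsto A_D$ is continuous and preserves symmetric differences. It remains to show that $D\in I$ if and only if $A_D\in\Hit$.

Suppose that $D\subseteq B_f$, and consider the thin set $S=\{\langle i+1,k\rangle\mid k<f(i)\}$. If $j\in D$ and $F(j,s)$ misses $S$, then $s$ extends to some $f'\geq f$. So $j\in B_{f'}\subseteq B_s$, and $F(j,s)\notin A_D$. Hence $S$ hits $A_D$.

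Conversely, let a thin set $S$ hit $A_D$. Choose $f$ such that $\langle i+1,f(i)\rangle\notin S$ for all $i$. The set $D'=\{j\in D\mid\langle0,j\rangle\notin S\}$ is cofinite in $D$. For $j\in D'$, the set $F(j,f|j)$ misses $S$, so $j\in B_{f|j}$. Pick $f_j$ extending $f|j$ with $j\in B_{f_j}$. As $f_j(i)=f(i)$ for $j>i$, a single $g$ bounds all the $f_j$. Then $D'\subseteq B_g$, and so $D\in I$.
\end{proof}

We will use this in the following form. Let $(Q_F)_{F\in\FF}$ be countable sets, and let $J=\{(F,q)\mid F\in\FF,\ q\in Q_F\}$. The \emph{lifted ideal} on $J$ consists of the sets whose projection to $\FF$ belongs to $\Hit$. It has the $\omega^\omega$-base $\{(F,q)\mid F\cap S_f\neq\emptyset\}$. Hence its equivalence relation reduces to $E_\Hit$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Proposition~\ref{prop:encode} gives $E_\Hit\leq_B{\simeq_\Arch}$. For the converse, take $Q_F=G_F$ and assign to a loop $\gamma$ the set
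\[
 D(\gamma)=\{(F,[\gamma]_F)\mid F\in\FF,\ F\cap S(\gamma)=\emptyset\}.
\]
The condition $(F,q)\in D(\gamma)$ is open in $\gamma$, so this map is Borel. If $u$ is a homotopy from $\gamma$ to $\delta$, then $S(u)$ hits the projection of $D(\gamma)\sd D(\delta)$. If a thin set $S$ hits this projection, then $S\cup S(\gamma)\cup S(\delta)$ satisfies the condition of Lemma~\ref{lem:criterion} for $\gamma\cdot\delta^{-1}$. Thus $\simeq_\Arch$ reduces to the relation of the lifted ideal, and hence to $E_\Hit$.

The second claim now follows from Proposition~\ref{prop:universal}, since $\Hit$ itself has an $\omega^\omega$-base.
\end{proof}

\begin{corollary}\label{cor:wu}
We have ${\simeq_\Arch}\equiv_B F(E_\Hit)$.
\end{corollary}

\begin{proof}
One-letter words give $E_\Hit\leq_B F(E_\Hit)$. For the converse, let $Q_F$ be the free group on the finite set $\PP(\PP(F))$. For a word $w$ over $\PP(\FF)$, obtain $w[F]\in Q_F$ by replacing each letter $A$ with $A\cap\PP(F)$. We show that the Borel map $w\mapsto\{(F,w[F])\mid F\in\FF\}$ reduces $F(E_\Hit)$ to the relation of the lifted ideal.

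Given $w$ and $w'$, let $L$ be the finite set of their letters. Choose a thin set $S_0$ that hits $A\sd B$ for all equivalent $A,B\in L$. If $w$ and $w'$ are $F(E_\Hit)$-related, then $w[F]=w'[F]$ for all $F$ disjoint from $S_0$.

Now suppose that $w[F]=w'[F]$ for all $F$ disjoint from some thin set $S$. We may assume $S\supseteq S_0$. For inequivalent $A,B\in L$, some member of $A\sd B$ misses $S$. Choose $F\in\FF$ disjoint from $S$ that includes one such member for every such pair. Two letters of $L$ then have the same intersection with $\PP(F)$ exactly when they are equivalent. So $w[F]=w'[F]$ implies that $w$ and $w'$ are related.
\end{proof}

\section{Complexity}\label{sec:complexity}

\subsection{Single Loops}

For a fixed bound $f$, the families hit by $S_f$ form a closed set. Quantifying over the bound leads out of the Borel hierarchy.

\begin{lemma}\label{lem:complete}
The ideal $\Hit$ is complete analytic.
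\end{lemma}

\begin{proof}
It is analytic by the preceding observation. For a nonempty finite sequence $s$, put $F(s)=\{\langle i,s_i\rangle\mid i<|s|\}$. Given a tree $T$ on $\NN$, let $A_T$ contain $F(s)$ whenever $T$ has no node $t\leq s$ of length $|s|$. There are finitely many candidates for $t$, so $T\mapsto A_T$ is continuous.

Let $f$ be a branch of $T$. If $F(s)$ misses $S_f$, then the initial segment of $f$ of length $|s|$ is at most $s$, so $F(s)\notin A_T$. Hence $S_f$ hits $A_T$.

Conversely, let $S_f$ hit $A_T$. For $n\geq1$, the set $F(f|n)$ misses $S_f$, so $T$ has a node $t\leq f|n$. The nodes of $T$ bounded by $f$ thus form an infinite, finitely branching tree. It has a branch by K\H{o}nig's lemma.
\end{proof}

In particular, the relation $E_\Hit$ of Corollary~\ref{cor:wu} is not Borel.

For homology we use infinitely many copies of a family. The maps $\iota_k(\langle i,j\rangle)=\langle i+k,\langle k,j\rangle\rangle$ are injective and have disjoint ranges. For $A\subseteq\FF$, put
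\[
 A^*=\{\iota_k(F)\mid k\in\NN,\ F\in A\}.
\]
The map $A\mapsto A^*$ is continuous.

\begin{lemma}\label{lem:homology}
If $A\in\Hit$, then $\gamma_{A^*}$ is null-homotopic in $\Arch$. Otherwise its class in the singular homology group $H_1(\Arch;\mathbb{Z})$ is nonzero.
\end{lemma}

To obtain local connectedness, we tie the hills to the axis. For $n\in\NN$ and $t=j2^{-n}$ with $1\leq j\leq2^n$, we call the horizontal segment from $(o,th_n)\in V$ to $(tc_n,th_n)\in C_n$ a \emph{rung}. Let $\Arch'$ be the union of $\Arch$ and all rungs.

The slice of $C_n$ between the heights $(j-1)2^{-n}h_n$ and $j2^{-n}h_n$, together with its rung, is a Peano continuum of diameter at most $2^{1-n}$ that meets $V$. So $\Arch'$ is the union of $V$ and a sequence of Peano continua that meet $V$ and whose diameters tend to $0$. Such a union is a Peano continuum. It is two-dimensional by the countable sum theorem.

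The interior of a rung lies above the interior of some $D_n$, strictly higher than $C_n$, and only finitely many rungs pass above that disc. Hence the interiors of the rungs are pairwise disjoint, disjoint from $\Arch$, and open in $\Arch'$. The next lemma shows that they do not help to contract loops.

\begin{lemma}\label{lem:rungs}
Let $Y\subseteq X\subseteq\RR^3$ be compact sets such that $X\setminus Y$ is a union of countably many open segments, each of which is open in $X$. If a loop in $Y$ contracts in $X$, then it contracts in $Y$.
\end{lemma}

Lemmas~\ref{lem:homology} and~\ref{lem:rungs} are proved in the appendix.

\begin{theorem}\label{thm:loops}
The following sets are complete analytic:
\begin{enumerate}
\item the set $\Null(\Arch)$;
\item the set of null-homologous based loops of $\Arch$;
\item the set $\Null(\Arch')$, for the two-dimensional Peano continuum $\Arch'\subseteq\RR^3$.
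\end{enumerate}
In particular, neither $\simeq_\Arch$ nor $\simeq_{\Arch'}$ is Borel.
\end{theorem}

\begin{proof}
All three sets are analytic. For the second, this holds because a loop is null-homologous exactly when it is homotopic to a finite product of commutators. By Proposition~\ref{prop:encode}, the map $A\mapsto\gamma_A$ reduces $\Hit$ to the first set. By Lemma~\ref{lem:rungs}, it also reduces $\Hit$ to the third. By Lemma~\ref{lem:homology}, the map $A\mapsto\gamma_{A^*}$ reduces $\Hit$ to the second. Now apply Lemma~\ref{lem:complete}.
\end{proof}

\subsection{Compact Sets of Loops}

\begin{theorem}\label{thm:sets}
There is a Peano continuum $X\subseteq\RR^3$ such that $\Triv(X)$ is $\PiTwo$-complete. The reductions can be chosen to take only path-connected sets as values.
\end{theorem}

We want a compact set whose loops are generated by a prescribed compact collection of the $\gamma_A$. The union of their images is of no use, since each image is all of $H$. We therefore add room below the archipelago and separate the loops there.

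Let $q=(-1,0)\in\RR^2$, and put
\begin{gather*}
 P=[o,q]\cup\{rz\mid 1\leq r\leq2,\ z\in H\},\\
 Y=\Arch\cup\bigl(P\times[-2,0]\bigr),\qquad X=Y\cup\Arch'.
\end{gather*}
The set $P$ is the union of a segment and a continuous image of $[1,2]\times H$, which meet at $o$. So $P$ is a Peano continuum, and hence so is $X$.

Since $\partial D_n$ contains no segment, each ray from $o$ meets $H\setminus\{o\}$ at most once. Thus every point of $P\setminus[o,q]$ has a unique expression $rz$. Sending $rz$ to $z$ and $[o,q]$ to $o$ is a retraction $P\to H$. It is continuous because $(r,z)\mapsto rz$ is a quotient map onto its image. Together with the projection $P\times[-2,0]\to P$, it gives a retraction $Y\to\Arch$. By Lemma~\ref{lem:rungs} and Proposition~\ref{prop:encode},
\begin{equation}\label{eq:inX}
 \gamma_A\text{ contracts in }X\iff A\in\Hit .
\end{equation}

\begin{lemma}\label{lem:separate}
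There is a continuous family $(\beta_A)_{A\subseteq\FF}$ of simple loops in $X$, based at $b=(q,-1)$, such that distinct loops meet only in $b$, and $\beta_A$ is freely homotopic to $\gamma_A$ in $X$.
\end{lemma}

\begin{proof}
Enumerate $\FF$ as $F_1,F_2,\dots$ and put
\[
 \eta(A)=\sum_{F_k\in A}2\cdot11^{-k}\in[0,\tfrac15].
\]
Then $\eta$ is continuous and injective. For $t\in[0,1]$, define
\[
 \alpha(A,t)=\bigl((1+\eta(A))\,\gamma_A(t),\ -t-\eta(A)\bigr)\in P\times[-2,0].
\]

We claim that $\alpha$ is injective. Suppose that $\alpha(A,t)=\alpha(B,t')$. Then $t+\eta(A)=t'+\eta(B)$, so it suffices to show $A=B$. If the planar coordinate is not $o$, this follows from the uniqueness of the expression $rz$. Otherwise $t,t'\in Z$, and
\[
 \sum_{k\geq1}(x_k+y_k)11^{-k}=0,
\]
where $x_k\in\{0,\pm5,\pm10\}$ are the differences of the digits of $t$ and $t'$, and $y_k\in\{0,\pm2\}$ are those of $\eta(A)$ and $\eta(B)$. A nonzero coefficient has absolute value between $2$ and $12$. As $\sum_{k\geq1}12\cdot11^{-k}<2$, a first nonzero term could not be cancelled by the later ones. So $x_k+y_k=0$ for all $k$. This forces $y_k=0$, and hence $A=B$.

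Let $\beta_A$ run along the straight segment from $b$ to $\alpha(A,0)$, then along $\alpha(A,\cdot)$, and then straight back to $b$. The added segments lie in the rectangle $[o,q]\times[-2,0]$ and end at distinct points of its edge $\{o\}\times[-2,0]$. The image of $\alpha$ meets the rectangle only in this edge. So the loops are simple and meet only in $b$.

Finally, move $\beta_A$ vertically to height $0$, shrink $[o,q]$ to $o$, and reduce the factor $1+\eta(A)$ to $1$. This is a free homotopy in $P\times[-2,0]$ to a reparametrization of $\gamma_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
For a nonempty compact set $L\subseteq\PP(\FF)$, let $K_L$ be the union of the images of the $\beta_A$ with $A\in L$. By Lemma~\ref{lem:separate}, $K_L$ is homeomorphic to $L\times[0,1]$ with $L\times\{0,1\}$ collapsed to the point $b$. In particular, it is path-connected.

We cover $K_L$ by two open sets. The image of $L\times([0,1]\setminus\{\frac12\})$ is contractible. The image of $L\times(0,1)$ has open arcs as its path components, because $L$ is totally disconnected. Every loop at $b$ is a finite concatenation of paths that each lie in one of these sets. Straightening the paths in the second set shows that the loop is homotopic to a finite product of loops $\beta_A^{\pm1}$ with $A\in L$. Hence, by~\eqref{eq:inX},
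\[
 K_L\in\Triv(X)\iff L\subseteq\Hit .
\]

Let $C$ be a $\PiTwo$ subset of a zero-dimensional Polish space $M$. There is an analytic set $R\subseteq M\times2^\NN$ such that $z\in C$ if and only if $(z,y)\in R$ for all $y\in2^\NN$. Lemma~\ref{lem:complete} gives a continuous map $g:M\times2^\NN\to\PP(\FF)$ with $R=g^{-1}(\Hit)$. Put $L(z)=g(\{z\}\times2^\NN)$. Then
\[
 z\in C\iff L(z)\subseteq\Hit\iff K_{L(z)}\in\Triv(X).
\]
The set $K_{L(z)}$ is the image of the compact space $2^\NN\times[0,1]$ under $(y,t)\mapsto\beta_{g(z,y)}(t)$. This expression is jointly continuous in $z$, $y$ and $t$. So $z\mapsto K_{L(z)}$ is continuous in the Hausdorff metric.
\end{proof}

\subsection{Upper Bounds in the Plane}

Fact~\ref{fact:plane} shows that the ambient dimension cannot be lowered in our results on contractibility.

\begin{proposition}\label{prop:plane}
If $X\subseteq\RR^2$ is compact, then $\Null(X)$ is $G_\delta$ and $\Triv(X)$ is coanalytic.
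\end{proposition}

\begin{proof}
Among all loops in $X$, those that contract in the open $\frac1k$-neighborhood of $X$ form an open set. By Fact~\ref{fact:plane}, the intersection of these sets consists of the loops that contract in $X$. The definition of $\Triv(X)$ therefore applies one universal quantifier to a Borel condition.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph*{Methodology}
The harmonic archipelago is due to Bogley and Sieradski~\cite{BS}, and Lemma~\ref{lem:criterion} is a graded counterpart of Fabel's analysis~\cite{Fabel}. The use of commutators as disjunctions is familiar from Brunnian links and picture-hanging puzzles. Demaine et al.~\cite{Pictures} realize every finite monotone Boolean function by deleting generators from a word. Recursion~\eqref{eq:rec} accommodates infinitely many clauses while using each generator only finitely often, as continuity requires. The bounding step in Proposition~\ref{prop:universal} is standard for $\omega^\omega$-bases; see Banakh~\cite{Banakh}. The proof of Lemma~\ref{lem:homology} uses a counting quasimorphism in the sense of Brooks~\cite{Brooks}. Cutting arguments like the one for Lemma~\ref{lem:rungs} are common in wild topology; see Cannon, Conner and Zastrow~\cite{CCZ}.

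\paragraph*{Complexity of homotopy}
Shelah~\cite{Shelah} used the analyticity of homotopy to study the cardinality of fundamental groups of Peano continua. Corson~\cite{Corson} studied the complexity of subgroups, and found an analytic non-Borel subgroup of the earring group. In $\Arch'$, the trivial subgroup is already non-Borel. Closest to our work are the constructions of Becker~\cite{Becker92,Becker98} and Wu~\cite{Wu}. They start from compacta in $\RR^3$ with a complicated path-connectedness relation, and use additional dimensions to convert paths into homotopies. In our construction the space is simple, and the combinatorial information is carried by the loop. For path-connectedness, Ajtai and Becker proved $\PiTwo$-completeness in $\RR^3$~\cite[37.11]{Kechris}, and Debs and Saint Raymond~\cite{DSR} determined the exact complexity in the plane.

\section{Summary \& Conclusion}\label{sec:summary}

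We have shown that three is the least ambient dimension in which homotopy of loops in a compact set can fail to be Borel. In detail:
\begin{enumerate}
\item Homotopy in the graded archipelago is universal for the relations induced by ideals with an $\omega^\omega$-base. It realizes $F(E)$ in $\RR^3$ for a non-Borel relation $E$.
\item Null-homotopy is complete analytic in a two-dimensional Peano continuum in $\RR^3$. Null-homology is complete analytic in a path-connected compactum in $\RR^3$.
\item Relative simple connectedness is $\PiTwo$-complete inside a fixed Peano continuum in $\RR^3$.
\end{enumerate}
The spaces $\Arch$, $\Arch'$ and $X$ are not simply connected, and our argument does not decide Becker's problem for $\RR^3$. We also leave open whether the homotopy relation of a compact subset of $\RR^3$ can be universal among all analytic equivalence relations.

\appendix[Detailed Proofs]

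\begin{proof}[Proof of Lemma~\ref{lem:homology}]
If a thin set $S$ hits $A$, then $\bigcup_k\iota_k(S)$ hits $A^*$. This union is thin, because $\iota_k$ raises grades by $k$. So the first claim follows from Proposition~\ref{prop:encode}.

For the second claim, we record two properties of the elements $w^m_B=[\gamma^m_B]_F$, for a fixed $F\in\FF$.

(a) The element $w^0_B$ is a word in the generators $a_n$ with $n\in\bigcup B$. Indeed, if $m\notin\bigcup B$, then every instance of~\eqref{eq:rec} at level $m$ has an empty plus-family and $e=0$. Its first four factors therefore cancel.

(b) If all members of $B$ are contained in $\{0,\dots,l-1\}$ and $B'\subseteq\FF_l$, then $w^0_{B\cup B'}=w^0_B\,w^0_{B'}$. Indeed, at a level $m<l$, adjoining $B'$ changes only the minus-family, which appears in the last factor of~\eqref{eq:rec}. Downward induction from $m=l$ gives $w^0_{B\cup B'}=w^0_B\,w^l_{B'}$. The case $B=\emptyset$ gives $w^l_{B'}=w^0_{B'}$.

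Now let $A\notin\Hit$, and suppose that $\gamma_{A^*}$ is null-homologous. There is a homotopy $u$ from $\gamma_{A^*}$ to a product of $g$ commutators of based loops, for some $g$. Put $S=S(u)$. For every $F\in\FF$ disjoint from $S$, the element $[\gamma_{A^*}]_F$ is a product of $g$ commutators in $G_F$.

Each set $\iota_k^{-1}(S)$ is thin, so it does not hit $A$. Hence for every $k$, some member of $A^*$ lies in the range of $\iota_k$ and misses $S$. These members are pairwise disjoint. We can therefore select $N=12g+2$ of them, say $M_1,\dots,M_N$, with $\max M_j<\min M_{j+1}$. Let $F$ be their union, and put $B_j=A^*\cap\PP(M_j)$.

Every member of $A^*$ lies in the range of a single $\iota_k$, so $A^*\cap\PP(F)=B_1\cup\dots\cup B_N$. By Lemma~\ref{lem:words} and (b),
\[
 [\gamma_{A^*}]_F=w^0_{B_1}\cdots w^0_{B_N}.
\]
The $j$-th factor is a word in the generators from $M_j$ by (a). It is nontrivial by Lemma~\ref{lem:words}, since $M_j\in B_j$.

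Give the letters $a_n^{\pm1}$ with $n\in M_j$ the index $j$. For a reduced word $w$, let $\varphi(w)$ be the number of adjacent pairs of letters at which the index increases, minus the number at which it decreases. Then $\varphi(w^{-1})=-\varphi(w)$. Any two elements have reduced forms $w=xz$ and $w'=z^{-1}y$ such that $xy$ is reduced. Each of the three junctions contributes at most $1$ in absolute value, so
\[
 |\varphi(ww')-\varphi(w)-\varphi(w')|\leq3 .
\]
A product of $g$ commutators has $4g$ factors whose values under $\varphi$ sum to zero. Its own value is thus at most $12g$. But $\varphi([\gamma_{A^*}]_F)=N-1=12g+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rungs}]
Let $D$ be the closed unit disc, and let $u:D\to X$ be continuous with $u(\partial D)\subseteq Y$. We first remove a single segment $\sigma$ from the image of $u$.

Let $K$ be the component of the compact set $u^{-1}(X\setminus\sigma)$ that contains $\partial D$. Let $U$ be a component of $D\setminus K$. Then $U$ is a complementary domain of the plane continuum $K$, so its boundary $\partial U\subseteq K$ is connected. Every point $z\in\partial U$ lies in the closure of $u^{-1}(\sigma)$. Otherwise a convex neighborhood of $z$ in $D$ would avoid $u^{-1}(\sigma)$ and hence lie in $K$, although it meets $U$. So $u$ maps $\partial U$ into the two endpoints of $\sigma$, and is therefore constant on $\partial U$.

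Let $u'$ agree with $u$ on $K$ and take this constant value on each $U$. Consider two points $z,z'\in D$. If they lie in the same $U$, then $u'(z)=u'(z')$. Otherwise both $u'(z)$ and $u'(z')$ are values of $u$ on the segment $[z,z']$, because a segment that leaves $U$ meets $\partial U$. Hence $u'$ obeys every nondecreasing modulus of continuity that $u$ obeys. It agrees with $u$ on $\partial D$, and its image is contained in $u(D)\setminus\sigma$.

Treating the segments one after another gives an equicontinuous sequence of maps $D\to X$ with the same boundary values. Each segment is avoided by all but finitely many of these maps. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly. Its limit avoids every segment, because the segments are open in $X$. So the limit contracts the loop in $Y$.
\end{proof}

\end{document}
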